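\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\D}{D}
\newcommand{\I}{\mathscr I}
\newcommand{\SM}{\mathscr S}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Strong $W\!$-graph ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{N2} it was shown that a subideal of a $W\!$-graph ideal is a
$W\!$-graph ideal whenever its complement is closed. We prove the converse in
type $A$. Thus the $W\!$-graph ideals of the symmetric groups are precisely
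those given by upward closed unions of Kazhdan--Lusztig left cells, as
conjectured by Nguyen. We also determine all Coxeter groups of finite rank for
which the converse holds: they are those whose irreducible components have type
$A_n$, or type $I_2(p)$ with $p$ prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with Hecke algebra $\HH$.
Howlett and Nguyen \cite{HN1} showed how to attach a $W\!$-graph to certain
pairs $(\I,J)$, called $W\!$-graph ideals, in which $\I$ is an ideal of the left
weak order and $J$ is a subset of $S$. The basic example is $(D_J,J)$, where
$D_J$ is the set of minimal left coset representatives for $W_J$. The first main
result of Nguyen's paper \cite{N2} says that an ideal contained in a $W\!$-graph
ideal is again a $W\!$-graph ideal if its complement is closed. The ideals
obtained from $(D_J,J)$ in this way are called \emph{strong}. When $W_J$ is
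finite they correspond to the upward closed unions of Kazhdan--Lusztig left
cells in $D_Jw_J$, where $w_J$ is the longest element of $W_J$, and they include
the ideals that afford the Specht modules.

It is natural to ask whether this sufficient condition is also necessary. In
\cite{HN2} Howlett and Nguyen listed the $W\!$-graph ideals of the finite
dihedral groups, some of which are not strong, and noted that the problem of
describing all $W\!$-graph ideals was open even in type $A$. For type $A$,
Nguyen \cite{N3} proved that $\I w_J$ is always a union of left cells, and
classified the $W\!$-graph ideals that have a unique maximal element, all of
which are strong. He conjectured that every $W\!$-graph ideal of type $A$ is
strong \cite[Remark 2.8]{N3}. This does not follow formally from the statement
about cells: a computation of Howlett, reported in the same remark, gives an
ideal in type $A_5$ that is a union of left cells but is not a $W\!$-graph ideal.

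Our first main result (Theorem~\ref{typeA}) is a proof of Nguyen's conjecture.
Our second (Theorem~\ref{classification}) settles the question for all Coxeter
systems of finite rank: every $W\!$-graph ideal of $W$ is strong if and only if
each irreducible component of $W$ has type $A_n$, or type $I_2(p)$ with $p$
prime. In particular, type $A$ is the only irreducible type of rank at least
three, finite or infinite, for which the theorem of \cite{N2} has a converse.

Section~\ref{sec:strong} recalls the definitions and reduces the problem to
irreducible groups. The definition of a $W\!$-graph ideal requires certain
coefficients to be divisible by $q$ for the elements just outside $\I$, and the
ideal is strong exactly when the same holds for all elements of
$D_J\setminus\I$. In Section~\ref{sec:neg} we show that a weak form of this
divisibility spreads along Knuth relations and from parabolic subgroups.
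Section~\ref{sec:A} uses the Robinson--Schensted algorithm to show that in type
$A$ it reaches every such element. In Section~\ref{sec:non} we generalize the
construction of \cite{N2} and obtain several families of $W\!$-graph ideals that
are not strong. The classification is completed in Section~\ref{sec:class}.

\section{$W\!$-graph ideals and strong ideals}\label{sec:strong}

Our notation follows \cite{N2}. Thus $\A=\mathbb Z[q,q^{-1}]$ and
$\A^+=\mathbb Z[q]$, the standard basis $(T_w)$ of $\HH$ satisfies
$T_s^2=1+(q-q^{-1})T_s$, and the bar involution has $\overline q=q^{-1}$ and
$\overline{T_s}=T_s^{-1}$. We write $\le$ for the Bruhat order and $\le_L$ for
the left weak order, $L(w)$ and $R(w)$ for the left and right descent sets of
$w$, and $m(s,t)$ for the order of $st$. In a $W\!$-graph with colours $\tau$
and edge weights $\mu$ the generators act on the vertices by
\begin{equation}\label{wgraph}
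T_sv=\begin{cases}-q^{-1}v&\text{if }s\in\tau(v),\\
qv+\sum_{u\,:\,s\in\tau(u)}\mu(u,v)u&\text{if }s\notin\tau(v).\end{cases}
\end{equation}

Let $J\subseteq S$. For $w\in D_J$ put
$\D(w)=\{\,s\in S\mid sw<w\text{ or }sw\notin D_J\,\}$. If $W_J$ is finite then
$\D(w)=L(ww_J)$. By an \emph{ideal} we mean a nonempty ideal of $(W,\le_L)$. The
\emph{boundary} $\partial\I$ of an ideal $\I\subseteq D_J$ is the set of
elements of $D_J\setminus\I$ of the form $sw$ with $s\in S$ and $w\in\I$.

\begin{defn}[\cite{HN1}]\label{def}
Let $\I\subseteq D_J$ be an ideal. Then $(\I,J)$ is a \emph{$W\!$-graph ideal}
if there is an $\HH$-module $\SM$ with an $\A$-basis $(b_w)_{w\in\I}$ such that
\[
T_sb_w=\begin{cases}b_{sw}&\text{if }w<sw\in\I,\\
b_{sw}+(q-q^{-1})b_w&\text{if }sw<w,\\
-q^{-1}b_w&\text{if }sw\notin D_J,\end{cases}
\]
and
\begin{equation}\label{boundary}
T_sb_w\in\sum_{y\in\I,\ y<sw}q\A^+b_y\qquad\text{if }sw\in\partial\I,
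\end{equation}
and $\SM$ has a semilinear involution that fixes $b_1$ and satisfies
$\overline{h\xi}=\overline h\,\overline\xi$ for all $h\in\HH$ and $\xi\in\SM$.
\end{defn}

By \cite[Sections 5 and 7]{HN1}, the module $\SM$ and its basis $b_w=T_wb_1$ are
determined by $(\I,J)$. There is a unique basis $(c_w)_{w\in\I}$ with
$\overline{c_w}=c_w$ and $b_w\in c_w+\sum_{y<w}q\A^+c_y$, and it is the vertex
set of a $W\!$-graph $\Gamma(\I,J)$ in which $c_w$ has colour $\D(w)$. We put
\[
\LL=\sum_{w\in\I}\A^+b_w=\sum_{w\in\I}\A^+c_w .
\]
Note that a bar invariant element of $q\LL$ is zero. A subset $X$ of $\I$ is
\emph{closed} if the $c_w$ with $w\in X$ span a submodule.

The pair $(D_J,J)$ is a $W\!$-graph ideal \cite[Section 8]{HN1}. We denote its
module by $M_J$ and its two bases by $(b^J_w)$ and $(c^J_w)$. The module $M_J$
is generated by $b_1^J$, subject only to $T_sb^J_1=-q^{-1}b^J_1$ for $s\in J$.
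The elements $C_w=c^\emptyset_w$ form the Kazhdan--Lusztig basis of
$\HH=M_\emptyset$. If $W_J$ is finite then $c^J_w\mapsto C_{ww_J}$ identifies
$M_J$ with $\HH C_{w_J}$, which is the span of the $C_x$ with $J\subseteq R(x)$;
see \cite[Section 5]{N2}.

\begin{thr}[{\cite[Theorem 4.4]{N2}}]\label{sub}
Let $(\I_0,J)$ be a $W\!$-graph ideal and $\I\subseteq\I_0$ an ideal such that
$\I_0\setminus\I$ is closed. Then $(\I,J)$ is a $W\!$-graph ideal. Its module is
the corresponding quotient, and its $W\!$-graph is the full subgraph of
$\Gamma(\I_0,J)$ on $\I$.
\end{thr}

\begin{defn}
A $W\!$-graph ideal $(\I,J)$ is \emph{strong} if $D_J\setminus\I$ is a closed
subset of $(D_J,J)$. We call $W$ \emph{rigid} if all its $W\!$-graph ideals are
strong.
\end{defn}

For any $W\!$-graph ideal $(\I,J)$ there is a homomorphism $f\colon M_J\to\SM$
with $f(b^J_w)=T_wb_1$, and it commutes with the bar involutions. The following
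criterion is close to \cite[Lemma 5.5]{HN2}.

\begin{lem}\label{criterion}
A $W\!$-graph ideal $(\I,J)$ is strong if and only if $T_wb_1\in q\LL$ for all
$w\in D_J\setminus\I$. In this case $f(c^J_w)=0$ for all $w\in D_J\setminus\I$.
\end{lem}

\begin{proof}
If $(\I,J)$ is strong then $f$ is the quotient map of Theorem~\ref{sub}. So
$f(c^J_y)$ is $c_y$ for $y\in\I$ and $0$ otherwise, whence $f(b^J_w)\in q\LL$
for $w\notin\I$.

Conversely, suppose the condition holds. Then $f(b^J_y)\in\LL$ for all
$y\in D_J$, and so $f(c^J_w)\equiv f(b^J_w)$ modulo $q\LL$. Since $f(c^J_w)$ is
bar invariant, it equals $c_w$ if $w\in\I$ and $0$ if $w\notin\I$. Hence the
$c^J_w$ with $w\notin\I$ span the kernel of $f$.
\end{proof}

We need two results about parabolic subgroups. Let $K\subseteq S$.
\begin{itemize}
\item[(a)] If $J\subseteq K$ and $(\I_0,J)$ is a $W_K$-graph ideal, then
$(D_K\I_0,J)$ is a $W\!$-graph ideal \cite[Section 9]{HN1}.
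\item[(b)] If $(\I,J)$ is a $W\!$-graph ideal and $d\in D_K^{-1}\cap\I$, then
$(W_K\cap\I d^{-1},K\cap dJd^{-1})$ is a $W_K$-graph ideal
\cite[Theorem 8.4]{HN2}.
\end{itemize}
When $d=1$ the module in (b) is the span of the $b_y$ with $y\in\I\cap W_K$.
This is clear from Definition~\ref{def}, since $W_K$ is an ideal of the Bruhat
order.

\begin{prop}\label{reduction}
Standard parabolic subgroups of a rigid group are rigid, and a direct product of
two rigid groups is rigid.
\end{prop}

\begin{proof}
Let $W$ be rigid and let $(\I_0,J)$ be a $W_K$-graph ideal. Then $(D_K\I_0,J)$
is strong, and $D_K\I_0\cap W_K=\I_0$. So Lemma~\ref{criterion} and the remark
above show that $(\I_0,J)$ is strong.

Now let $W=W'\times W''$ with both factors rigid, and let $(\I,J)$ be a
$W\!$-graph ideal. We have $D_J=D'\times D''$, where $D'=D_J\cap W'$ and
$D''=D_J\cap W''$. The module $M_J$ and its basis $(c^J_w)$ are the tensor
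products of those for the two factors. By (b), for each $y\in D''$ the set
$\{\,x\in D'\mid xy\in\I\,\}$ is empty or a $W'$-graph ideal, so its complement
in $D'$ is closed. Hence the span of the $c^J_w$ with $w\notin\I$ is stable
under $\HH(W')$. By symmetry it is also stable under $\HH(W'')$.
\end{proof}

\section{Negligible elements}\label{sec:neg}

In this section $W$ is finite and $(\I,J)$ is a $W\!$-graph ideal. We extend
scalars to $\mathbb Q(q)$, and write $\OO$ for the ring of rational functions
with no pole at $q=0$. Let $\TT=\bigoplus_{x\in W}\OO T_x$, and define a
homomorphism of left modules by $g(h)=(-q)^{l(w_J)}hb_1$. For $w\in D_J$ and
$u\in W_J$ we have $g(T_{wu})=(-q)^{l(w_J)-l(u)}T_wb_1$. Therefore
$g(T_{ww_J})=T_wb_1$, and
\[
\Lambda=g(\TT)=\sum_{w\in D_J}\OO\,T_wb_1 .
\]
The lattice $\Lambda$ contains $\OO\LL$, and may be larger.

\begin{defn}
An element $x\in W$ is \emph{negligible} if $g(T_x)\in q\Lambda$.
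\end{defn}

\begin{lem}\label{nakayama}
\textup{(i)} If $w\in\partial\I$ then $ww_J$ is negligible.

\textup{(ii)} If $ww_J$ is negligible for all $w\in D_J\setminus\I$, then
$(\I,J)$ is strong.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{boundary}. In (ii) we have
$\Lambda=\OO\LL+q\Lambda$, and so $\Lambda=\OO\LL$ by Nakayama's lemma. Thus if
$w\in D_J\setminus\I$ then the coordinates of $T_wb_1$ in the basis $(b_y)$ lie
in $\A\cap q\OO=q\A^+$. Now apply Lemma~\ref{criterion}.
\end{proof}

The next lemma is modelled on Kashiwara's operators on a crystal lattice and on
the action of Lusztig's asymptotic algebra, but its proof needs only a
calculation in type $A_2$.

\begin{lem}\label{knuth}
Let $m(s,t)=3$, and let $d$ be the shortest element of $W_{\{s,t\}}d$. Then $sd$
is negligible if and only if $tsd$ is negligible.
\end{lem}

\begin{proof}
Put $\sigma=T_s-q$, $\theta=T_t-q$ and
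$\omega=\sigma\theta\sigma-\sigma=\theta\sigma\theta-\theta$. Let $\TT_0$ be the
$\OO$-span of the $T_x$ with $x\in W_{\{s,t\}}$. The elements
$1,\sigma,\theta,\sigma\theta,\theta\sigma,\omega$ lie in $\TT_0$ and are
congruent modulo $q\TT_0$ to $1,T_s,T_t,T_{st},T_{ts},T_{sts}$, so they form a
basis of $\TT_0$.

Let $\alpha=q+q^{-1}$ and $\beta=\alpha^2-1$, so that $\alpha^{-1}\in q\OO$ and
$\beta^{-1}\in q^2\OO$. Define
\[
h=-\alpha^{-1}\theta\sigma-\beta^{-1}\omega\in q\TT_0 .
\]
From $\sigma^2=-\alpha\sigma$, $\theta^2=-\alpha\theta$ and
$\omega\sigma=\omega\theta=-\alpha\omega$ we obtain
\begin{gather*}
h\sigma=\theta\sigma+\alpha\beta^{-1}\omega,\qquad
h\theta=-\alpha^{-1}\theta+\alpha^{-1}\beta^{-1}\omega,\\
h\sigma\theta=\theta-\beta^{-1}\omega,\qquad h\theta\sigma=h,\qquad h\omega=0.
\end{gather*}
Hence $h\TT_0\subseteq\TT_0$, and modulo $q\TT_0$ we have $hT_s\equiv T_{ts}$
and $hT_{st}\equiv T_t$.

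Now $\TT$ is the direct sum of the $\TT_0T_e$, where $e$ runs over the shortest
elements of the right cosets of $W_{\{s,t\}}$. So $h\TT\subseteq\TT$, and
therefore $h\Lambda\subseteq\Lambda$. Moreover
$hg(T_{sd})\equiv g(T_{tsd})$ and $hg(T_{std})\equiv g(T_{td})$ modulo
$q\Lambda$. Thus $tsd$ is negligible if $sd$ is, and $td$ is negligible if $std$
is. Interchanging $s$ and $t$ in the last statement completes the proof.
\end{proof}

Let $K\subseteq S$ and $x\in D_Jw_J$, and write $x=dx_K$ with $d\in D_K$ and
$x_K\in W_K$. Since $J\cap K\subseteq R(x_K)$, the element $x_Kw_{J\cap K}$ lies
in $W_K\cap D_J$. We define
\begin{equation}\label{circ}
x^\circ=x_Kw_{J\cap K}w_J\in D_Jw_J .
\end{equation}

\begin{lem}\label{parabolic}
If $W_K$ is rigid and $x^\circ\notin\I w_J$, then $x$ is negligible.
\end{lem}

\begin{proof}
Put $u=x_Kw_{J\cap K}$, so that $u\notin\I$. Applying Lemma~\ref{criterion} to
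$(\I\cap W_K,J\cap K)$ gives $T_ub_1=\sum_yr_yT_yb_1$, where $y$ runs over
$\I\cap W_K$ and $r_y\in q\A^+$. Since $T_{w_{J\cap K}}$ acts on $b_1$ by a
scalar, it follows that $T_{x_K}b_1=\sum_yr_yT_{yw_{J\cap K}}b_1$. Multiplying
by $(-q)^{l(w_J)}T_d$, we obtain
$g(T_x)=\sum_yr_y\,g(T_{dyw_{J\cap K}})\in q\Lambda$.
\end{proof}

\section{$W\!$-graph ideals in type $A$}\label{sec:A}

Let $W$ be the symmetric group on $\{1,\dots,n\}$, with $s_i=(i,i+1)$. We
identify $x\in W$ with the sequence $(x1,\dots,xn)$, and write $Q(x)$ for its
recording tableau under row insertion. The following facts are standard; see
\cite[Chapter 3]{Sag}, \cite{KL} and \cite{Ar}.
\begin{itemize}
\item We have $s_i\in R(x)$ if and only if $i+1$ lies in a lower row of $Q(x)$
than $i$.
\item The fibres of $Q$ are the left cells. They are also the classes of the
equivalence relation generated by the pairs $(sd,tsd)$ of Lemma~\ref{knuth}.
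\end{itemize}
So by Lemma~\ref{knuth} the negligible elements form a union of left cells. We
also use the following result of Nguyen.

\begin{thr}[{\cite[Theorem 2.7]{N3}}]\label{union}
If $W$ has type $A$ and $(\I,J)$ is a $W\!$-graph ideal, then $\I w_J$ is a
union of left cells.
\end{thr}

Let $n\ge2$ and $K=S\setminus\{s_{n-1}\}$, and fix $J\subseteq S$ and
$x\in D_Jw_J$. Let $\{m+1,\dots,n\}$ be the $W_J$-orbit of $n$, and put $k=n-m$.
The last $k$ terms of $x$ decrease. Hence $Q(x)$ is obtained from a standard
tableau $Q_0$ with $m$ boxes by placing $m+1,\dots,n$, in this order, in rows
$r_1<r_2<\dots<r_k$. We say that $Q(x)$ is the \emph{extension} of $Q_0$ by
$\{r_1,\dots,r_k\}$. Let $r_0$ be the least positive integer not in
$\{r_1,\dots,r_{k-1}\}$, so that $r_0\le k\le r_k$.

\begin{lem}\label{Qcirc}
The tableau $Q(x^\circ)$ is the extension of $Q_0$ by
$\{r_0,r_1,\dots,r_{k-1}\}$.
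\end{lem}

\begin{proof}
The permutation $x_K$ fixes $n$, and its first $n-1$ terms are in the same
relative order as those of $x$. By \eqref{circ},
\[
x^\circ=(x_K1,\dots,x_Km,\ n,\ x_K(m+1),\dots,x_K(n-1)).
\]
The first $m$ insertions have recording tableau $Q_0$, and the last $k$ terms
decrease. If $n$ were omitted, the last $k-1$ insertions would end in rows
$r_1,\dots,r_{k-1}$. The entry $n$ is first placed at the end of row $1$. It
does not affect the other entries, and it moves from row $i$ to row $i+1$
exactly when one of these insertions ends in row $i$. Since
$r_1<\dots<r_{k-1}$, it finishes in row $r_0$.
\end{proof}

The next lemma says that the left cells of $x$ and $x^\circ$ are equal or
adjacent. It is the main combinatorial step.

\begin{lem}\label{adjacent}
If $Q(x)\ne Q(x^\circ)$, then there exist $y\in W$ and $s\in S$ such that
$Q(y)=Q(x)$ and $Q(sy)=Q(x^\circ)$.
\end{lem}

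\begin{proof}
By Lemma~\ref{Qcirc} we have $r_0<r_k$. Let
$E=\{1,\dots,r_k\}\setminus\{r_1,\dots,r_k\}$ and $p=|E|$. The least element of
$E$ is $r_0$. Let $\nu$ be the shape of $Q_0$, and recall that adding a box to
each of the rows $r_1,\dots,r_k$ of $\nu$ gives a partition. So if $i\in E$ then
$\nu_i>0$, and either $i+1\in E$ or $\nu_i>\nu_{i+1}$. Hence removing the last
box from each row in $E$ leaves a partition $\nu^-$ of $m-p$.

Call the numbers $1,\dots,m-p$ \emph{small}. Let $P_0$ be a tableau of shape
$\nu$ obtained by filling $\nu^-$ with the small numbers in any standard way,
and placing $n-p+1,\dots,n$ in the removed boxes from top to bottom. Its rows
and columns increase. Let $y$ be the permutation whose first $m$ terms have
insertion tableau $P_0$ and recording tableau $Q_0$, and whose last $k$ terms
are
\[
n-p,\ n-p-1,\ \dots,\ m-p+1 .
\]
Let $s=s_{n-p}$.

To insert a sequence into a tableau we may insert all of it into the first row,
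then insert the displaced sequence into the second row, and so on. Suppose that
a sequence $a_1>\dots>a_j$ of numbers that are not small is inserted into a row.
Three cases will occur.
\begin{itemize}
\item[(1)] The row has only small entries, or is empty. It gains a box, and the
displaced sequence is $a_1,\dots,a_{j-1}$.
\item[(2)] The row has small entries followed by one entry $e>a_1$. It gains no
box, and the displaced sequence is $e,a_1,\dots,a_{j-1}$.
\item[(3)] The row has small entries followed by one entry $e$, and $a_1$ is the
only term greater than $e$. It gains a box, and the displaced sequence is
$e,a_2,\dots,a_{j-1}$, or is empty if $j=1$.
\end{itemize}
In each case the displaced sequence is decreasing, and it is one term shorter
exactly when the row gains a box.

Insert the last $k$ terms of $y$ into $P_0$. The terms arriving at a row are
less than all the entries in or below that row that are not small. So case (2)
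occurs for the rows in $E$, and case (1) for the others. The new boxes therefore
lie in the first $k$ rows not in $E$, namely $r_1,\dots,r_k$. Thus $Q(y)=Q(x)$.

The first $m$ terms of $sy$ also have recording tableau $Q_0$. Their insertion
tableau is $P_0$ with the last entry of row $r_0$ changed from $n-p+1$ to $n-p$.
The last $k$ terms of $sy$ are $n-p+1,n-p-1,\dots,m-p+1$. Case (1) occurs in
rows $1,\dots,r_0-1$. Since $r_0\le k$, a nonempty sequence beginning with
$n-p+1$ reaches row $r_0$, where case (3) occurs. All terms displaced from that
row are at most $n-p$, so in the lower rows cases (1) and (2) occur as before.
The new boxes lie in the first $k$ rows not in $E\setminus\{r_0\}$, namely
$r_0,r_1,\dots,r_{k-1}$. Hence $Q(sy)=Q(x^\circ)$ by Lemma~\ref{Qcirc}.
\end{proof}

We can now establish Nguyen's conjecture.

\begin{thr}\label{typeA}
Every $W\!$-graph ideal in a Coxeter group of type $A$ is strong.
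\end{thr}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. So we may assume that
$W_K$ is rigid. Let $(\I,J)$ be a $W\!$-graph ideal and let
$x\in D_Jw_J\setminus\I w_J$. By Lemma~\ref{nakayama}(ii) it suffices to show
that $x$ is negligible.

If $x^\circ\notin\I w_J$, this is Lemma~\ref{parabolic}. Suppose that
$x^\circ\in\I w_J$. Then $Q(x)\ne Q(x^\circ)$ by Theorem~\ref{union}, and we may
choose $y$ and $s$ as in Lemma~\ref{adjacent}. Since $R(y)=R(x)$ we have
$y\in D_Jw_J$. By Theorem~\ref{union} again, $y\notin\I w_J$ and $sy\in\I w_J$.
Hence $yw_J\in\partial\I$, and $y$ is negligible by Lemma~\ref{nakayama}(i). As
$x$ and $y$ lie in the same left cell, $x$ is negligible.
\end{proof}

Write $\le_\Gamma$ for the Kazhdan--Lusztig left preorder on $W$, in which $1$
is the greatest element.

\begin{cor}\label{corA}
Let $W$ have type $A$, let $J\subseteq S$, and let $\I$ be a nonempty subset of
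$D_J$. Then $(\I,J)$ is a $W\!$-graph ideal if and only if $\I w_J$ is upward
closed in $(D_Jw_J,\le_\Gamma)$. In this case $\Gamma(\I,J)$ is the full
subgraph of the Kazhdan--Lusztig $W\!$-graph on $\I w_J$. In particular, its
edge weights are nonnegative, and the $W\!$-graph ideals with a given $J$ are
closed under unions and intersections.
\end{cor}

\begin{proof}
The set $\I w_J$ is upward closed if and only if $D_J\setminus\I$ is closed, and
in that case $\I$ is an ideal by \cite[Corollary 3.6]{N2}. Now apply
Theorems~\ref{sub} and~\ref{typeA}, and the nonnegativity of the
Kazhdan--Lusztig edge weights.
\end{proof}

\section{$W\!$-graph ideals that are not strong}\label{sec:non}

We now show that certain groups are not rigid. The first lemma is due to Howlett
and Nguyen when $m$ is finite \cite[Theorem 9.5]{HN2}.

\begin{lem}\label{dihedral}
The group of type $I_2(m)$ is not rigid if $m$ is composite or infinite.
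\end{lem}

\begin{proof}
Let $k$ be a divisor of $m$ with $1<k<m$, taking $k=2$ if $m=\infty$. Let
$S=\{s,t\}$ and $J=\{s\}$, let $x_i$ be the element of $D_J$ of length $i$, and
put $\I=\{x_0,\dots,x_{k-2}\}$. In type $I_2(k)$ the set
$D_J\setminus\I=\{x_{k-1}\}$ is closed, so $(\I,J)$ is a $W\!$-graph ideal
there. The Hecke algebra of type $I_2(k)$ is a quotient of that of type
$I_2(m)$, and the same module satisfies Definition~\ref{def} for $I_2(m)$. But
in type $I_2(m)$ the elements $x_{k-2}w_J$ and $x_{k-1}w_J$ lie in the same left
cell.
\end{proof}

\begin{lem}\label{D4}
The group of type $D_4$ is not rigid.
\end{lem}

\begin{proof}
Let $t$ be the branch node, $J=S\setminus\{t\}=\{s_1,s_2,s_3\}$ and
$\I=\{1,t\}$. Take two vertices $v_1$ and $v_t$, with colours $J$ and $\{t\}$,
joined in both directions with weight $1$. This is a $W\!$-graph, since the
$T_{s_i}$ act identically and each pair $\{s_i,t\}$ acts as on a left cell of
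type $A_2$. With $b_1=v_1$ and $b_t=v_t+qv_1$ we have $T_{s_i}b_t=qb_t-q^2b_1$,
so $(\I,J)$ is a $W\!$-graph ideal. It is not strong, by Lemma~\ref{criterion},
since $T_{s_1s_2s_3t}b_1=q^3v_t+(q^2-1)v_1$.
\end{proof}

Three of the remaining examples come from the following proposition. When all
the integers $n_{y,w}$ are zero it is the case $\I_0=D_J$ of Theorem~\ref{sub}.

\begin{prop}\label{integer}
Let $\I\subseteq D_J$ be an ideal. Suppose that there are elements
\[
k_w=c^J_w+\sum_{y\in D_J,\ y<w}n_{y,w}c^J_y\qquad(w\in D_J\setminus\I),
\]
with $n_{y,w}\in\mathbb Z$, whose $\A$-span is a submodule $N$ of $M_J$, and
that $k_w=c^J_w$ for all $w\in\partial\I$. Then $(\I,J)$ is a $W\!$-graph ideal
with module $M_J/N$. It is not strong if some $k_w$ has the form $c^J_w+nc^J_y$
with $y\in\I$ and $n\ne0$.
\end{prop}

\begin{proof}
Let $f\colon M_J\to M_J/N$ be the quotient map. The elements $v_y=f(c^J_y)$ with
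$y\in\I$ form a basis of $M_J/N$. By induction on length, if $w\notin\I$ then
$f(c^J_w)$ is an integer combination of the $v_y$ with $y<w$. Hence for all
$w\in D_J$,
\[
f(b^J_w)\in f(c^J_w)+\sum_{y\in\I,\ y<w}q\A^+v_y .
\]
So the elements $b_w=f(b^J_w)$ with $w\in\I$ form a basis, related to $(v_y)$ by
a unitriangular matrix over $\A^+$. Condition \eqref{boundary} holds because
$f(c^J_w)=0$ for $w\in\partial\I$. The other formulas in Definition~\ref{def}
are inherited from $M_J$, and so is the involution, since each $k_w$ is bar
invariant. In the last statement $f(c^J_w)=-nv_y\ne0$, so Lemma~\ref{criterion}
applies.
\end{proof}

\begin{lem}\label{affine}
The group of type $\widetilde A_{n-1}$ is not rigid if $n\ge3$.
\end{lem}

\begin{proof}
Let $W_J$ be the finite Weyl group, and let $\widehat W\supseteq W$ be its
semidirect product with the weight lattice of $SL_n$. Write $t_\mu$ for
translation by $\mu$, and $A_0$ for the fundamental alcove. Let $B$ be the set
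of points $v$ with $0<\langle v,\alpha^\vee\rangle<1$ for all simple roots
$\alpha$, and call $d\in\widehat W$ \emph{primitive} if $d^{-1}A_0\subseteq B$.
An element $w$ is shortest in $wW_J$ if and only if $w^{-1}A_0\subseteq\mu+B$
for some dominant weight $\mu$. These elements are precisely the products
$w=dt_{-\mu}$ with $d$ primitive and $\mu$ dominant, and the factorization is
unique and reduced.

Let $\mathcal R$ be the representation ring of $SL_n$, with irreducible
characters $\chi_\mu$. By a theorem of Xi \cite{Xi1} (see
\cite[Proposition 3.7 and Corollary 4.2]{Bl}), there is a ring homomorphism $z$
from $\mathcal R$ to the centre of the Hecke algebra of $\widehat W$ such that
\[
C_{ww_J}=\pm z(\chi_\mu)\,C_{dw_J}\qquad\text{for all such }w=dt_{-\mu}.
\]
(To pass from the conventions of \cite{Bl} to ours, apply the automorphism
$T_s\mapsto-T_s^{-1}$ and the duality of $\mathcal R$.) Thus the left ideal
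$\widehat M$ spanned by the $C_{ww_J}$ is free over $\A\otimes\mathcal R$, with
basis the $C_{dw_J}$.

The ring $\mathcal R$ is a polynomial ring in the fundamental characters. Let
$\epsilon\colon\mathcal R\to\mathbb Z$ send each of them to $0$. The submodule
$(\ker\epsilon)\widehat M$ has an $\A$-basis consisting of the elements
\[
k_w=C_{ww_J}\mp\epsilon(\chi_\mu)C_{dw_J}\qquad(w=dt_{-\mu},\ \mu\ne0).
\]
Since $\mathcal R$ is graded by the weight lattice modulo the root lattice,
$\epsilon(\chi_\mu)=0$ unless $\mu$ lies in the root lattice. In that case
$t_{-\mu}\in W$, so $d\in W$ if and only if $w\in W$, and $d<w$. It follows that
the $k_w$ with $w\in W$ span the submodule $M_J\cap(\ker\epsilon)\widehat M$ of
$M_J$.

Let $\I$ be the set of primitive elements of $W$. It is an ideal, since $B$ is
an intersection of half-spaces bounded by reflecting hyperplanes and contains
$A_0$. If $w\in\partial\I$ then $w^{-1}A_0$ is a dominant alcove outside $B$
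that shares a wall with an alcove in $B$. So $\mu$ is a fundamental weight, and
$k_w=C_{ww_J}$. Finally, if $\mu=\varpi_1+\varpi_{n-1}$ is the highest root then
$\chi_\mu=\chi_{\varpi_1}\chi_{\varpi_{n-1}}-1$, so that
$\epsilon(\chi_\mu)=-1$. Proposition~\ref{integer}, with $w=t_{-\mu}$ and $y=1$,
completes the proof.
\end{proof}

For the rest of this section $S=\{r,s,t\}$, and the orders $m(r,s)$, $m(r,t)$
and $m(s,t)$ are finite.

\begin{lem}\label{p3}
If $m(r,s)=2$, $m(s,t)=3$ and $m(r,t)\ge5$, then $W$ is not rigid.
\end{lem}

\begin{proof}
Let $J=\{r,s\}$ and $K=\{s,t\}$, and identify $M_J$ with $\HH C_{w_J}$. Suppose
that $R(x)=K$. By \cite[\S2.3]{KL},
\[
C_xC_r=C_{xr}+\sum_{y<x,\ r\in R(y)}\mu(y,x)C_y .
\]
Moreover, if $y<x$, $\mu(y,x)\ne0$ and $a\in R(x)\setminus R(y)$, then $y=xa$
and $\mu(y,x)=1$. No $y<x$ has $R(y)=S$, and $r\notin R(xs)$ since $r$ commutes
with $s$. Hence
\[
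k_{xr}:=C_xC_r=C_{xr}+\delta_xC_{xt},
\]
where $\delta_x$ is $1$ if $r\in R(xt)$ and $0$ otherwise. Since $s\in R(xr)$
and $s\in R(xt)$, we have $k_{xr}\in M_J$. Let
$X=\{\,xr\mid R(x)=K\,\}\subseteq D_Jw_J$. This set is upward closed for
$\le_L$.

If $m(r,t)>5$ then $W$ is infinite, no $x$ has $R(x)=S$, and the $k_{xr}$ span
the submodule $N=\HH C_{w_K}C_r$.

If $m(r,t)=5$ then $W$ has type $H_3$, and we take
$N=\HH C_{w_K}C_r+\A C_{w_S}$. Put $y_0=w_Srtrt\in D_Jw_J\setminus X$. The cases
$x=w_Sr$ and $x=w_Srtr$ give
\[
k_{w_S}=C_{w_S}+C_{w_Srt},\qquad k_{w_Srt}=C_{w_Srt}+C_{y_0}.
\]
So $N$ is spanned by the $k_{xr}$ together with $k_{y_0}:=C_{y_0}$. In this case
we adjoin $y_0$ to $X$. The set $X$ is still upward closed, since the elements
above $y_0$ are the $w_Su$ with $u\in\{trt,rt,t,1\}$, and each of these has
$R(w_Sur)=K$.

In both cases, define an ideal $\I$ by $\I w_J=D_Jw_J\setminus X$. Suppose that
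$R(x)=K$ and $xr\in(\partial\I)w_J$. Then $axr\in\I w_J$ for some $a\in S$, and
$axr<xr$. Since $J\subseteq R(axr)$, we see that $l(ax)=l(x)-1$, that
$r\notin R(ax)$, and that $s\in R(ax)$. As $axr\notin X$, it follows that
$t\notin R(ax)$. But $t\in R(x)$, so the exchange condition gives $ax=xt$. Hence
$\delta_x=0$, and Proposition~\ref{integer} shows that $(\I,J)$ is a $W\!$-graph
ideal.

Finally, take $x=w_{\{r,t\}}st$. Then $R(x)=K$, and $xt=w_{\{r,t\}}s$ has right
descent $r$, so $\delta_x=1$. In every reduced expression for
$xtr=w_{\{r,t\}}rs$ the letter $s$ follows all the letters $t$, and so
$t\notin R(xtr)$. Also $xt\ne y_0$, by length. Thus $xt\in\I w_J$, and $(\I,J)$
is not strong.
\end{proof}

\begin{lem}\label{pp}
If $m(r,s)=2$ and $m(r,t),m(s,t)\ge5$, then $W$ is not rigid.
\end{lem}

\begin{proof}
Let $J=\{r,s\}$, and let $\I$ be the ideal consisting of those $w\in D_J$ such
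that $|\D(y)|=1$ whenever $1\ne y\le_Lw$. If $1\ne w\in\I$ and $\D(w)=\{a\}$,
then $aw<w$, and we call $w'=aw$ the \emph{parent} of $w$. No element of
$\D(w')$ commutes with $a$. Hence $\D(w)=\{t\}$ if $l(w)$ is odd, and
$\D(w)\subseteq J$ if $l(w)$ is even. Form the tree with vertices $v_w$ for
$w\in\I$, where $v_w$ has colour $\D(w)$ and is joined to $v_{w'}$ in both
directions with weight $1$. Define operators $T_a$ by \eqref{wgraph}.

We first show that the tree is a $W\!$-graph. The quadratic relations are
automatic. The operators $T_r$ and $T_s$ act by scalars on each vertex of even
length. On a vertex of odd length, both $(T_r-q)(T_s-q)$ and $(T_s-q)(T_r-q)$
give $-(q+q^{-1})$ times the sum of the neighbours of colour $J$. So $T_r$ and
$T_s$ commute.

By symmetry it remains to check the braid relation for $s$ and $t$. Put
$m=m(s,t)$, and let $U$ be the set of $w\in\I$ such that $\D(w)$ contains $s$ or
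$t$. It cannot contain both. For $w\in U$ write $ww_J=xd$, with $d$ shortest in
$W_{\{s,t\}}d$ and $x\in W_{\{s,t\}}$, so that $1\le l(x)\le m-1$. The parent of
$w$ exists and lies in $U$ exactly when $l(x)\ge2$. Let $a$ be the element of
$\{s,t\}$ not in $\D(w)$. If $l(x)=m-1$ then $aw\notin\I$. If $l(x)<m-1$ then
$\D(aw)\cap\{s,t\}=\{a\}$, and we claim that $r\notin\D(aw)$. For otherwise
$aww_J$ begins with $w_{\{a,r\}}$, so that $r\in\D(w)$. This forces $w=1$ and
$a=t$, whereas $\D(t)=\{t\}$. So $aw\in U$.

Thus $U$ is a disjoint union of paths, each having $m-1$ vertices whose colours
contain $s$ and $t$ alternately. Such a path is a left cell graph of type
$I_2(m)$, and so the braid relation holds on the span of $U$. On each path the
operator $T_s+T_t-2q$ is the adjacency matrix minus $q+q^{-1}$, and is
invertible over $\mathbb Q(q)$. So if $w\notin U$ there is an element $\xi$ in
the $\mathbb Q(q)$-span of $U$ with $(T_s+T_t-2q)(v_w-\xi)=0$. The images of
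$T_s-q$ and $T_t-q$ have disjoint supports, and hence both operators annihilate
$v_w-\xi$. So the braid relation holds on $v_w$ too.

Next put $b_w=T_wv_1$ for all $w\in W$, and $\mathscr V=\sum_{y\in\I}\A^+v_y$.
By induction on $l(w)$, the element $b_w$ involves only vertices $v_y$ with
$y\le w$, and the coefficient of $v_y$ lies in
$q^{l(w)-l(y)}\mathbb Z[q^2,q^{-2}]$. We claim that for $w\in\I$,
\begin{equation}\label{tree}
b_w\equiv v_w+qv_{w'}\pmod{q^2\mathscr V},
\end{equation}
where $v_{w'}=0$ if $w=1$. Assume \eqref{tree} for $w$, and let $a\notin\D(w)$.
Modulo $q\mathscr V$, the element $T_av_w$ is the sum of the neighbours of $v_w$
whose colour contains $a$, while $qT_av_{w'}$ is $-v_{w'}$ if $a\in\D(w')$ and
$0$ otherwise. Hence
\begin{equation}\label{tree2}
T_ab_w\in v_{aw}+q\mathscr V\ \text{ if }aw\in\I,\qquad
T_ab_w\in q\mathscr V\ \text{ if }aw\notin\I .
\end{equation}
In the first case, the coefficient of $q$ in $b_{aw}$ involves only vertices
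$v_y$ with $l(y)\equiv l(w)$ modulo $2$. For these $a\notin\D(y)$, so the
coefficient of $v_y$ in $b_{aw}$ is $q$ times its coefficient in $b_w$. This
proves \eqref{tree} for $aw$.

It follows that $(b_w)_{w\in\I}$ is an $\A^+$-basis of $\mathscr V$, related to
$(v_w)$ by a unitriangular matrix, and \eqref{tree2} gives \eqref{boundary}. The
other conditions of Definition~\ref{def} are clear, so $(\I,J)$ is a
$W\!$-graph ideal. Direct calculation gives
\begin{align*}
b_{srt}&=q(v_1+v_{rt}+v_{st})+q^2v_t,\\
b_{tsrt}&=q(2v_t+v_{trt}+v_{tst})+q^2(v_1+v_{rt}+v_{st}).
\end{align*}
So the coefficients of $v_1$ and $v_t$ in $b_{rtsrt}$ are $q$ and $2q^2$, and
the coefficient of $v_1$ in $b_{srtsrt}$ is $2q^2-1$. The only braid moves that
apply to the word $srtsrt$ interchange $r$ and $s$, so it is reduced and
represents an element of $D_J\setminus\I$. By Lemma~\ref{criterion}, the ideal
is not strong.
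\end{proof}

In the next proof, observation \eqref{xi} goes back to Xi's work on Coxeter
groups with complete graphs \cite{Xi2}. Formula \eqref{chi} is an analogue of
the product formula of Xie and Gao for the based ring of the lowest two-sided
cell; see \cite[Proposition 4.2]{Gao}.

\begin{lem}\label{triangle}
If $m(r,s),m(r,t)\ge3$ and $m(s,t)\ge4$, then $W$ is not rigid.
\end{lem}

\begin{proof}
Let $J=\{s,t\}$ and $m=m(s,t)$. For $z\in W$ write $z=z^Jz_J$ with $z^J\in D_J$
and $z_J\in W_J$, so that $T_zb^J_1=(-q)^{-l(z_J)}b^J_{z^J}$.

Let $\{a,b,c\}=S$. If $z$ has a reduced expression ending in $ab$, then
$c\notin R(z)$. For otherwise $z$ ends in $w_{\{b,c\}}$, so that $zb$ has a
reduced expression ending in $bc$ and has right descent $a$, which gives a
shorter counterexample. In particular,
\begin{equation}\label{xi}
r\in R(z)\quad\text{implies}\quad l(z_J)\le1 .
\end{equation}

Put $x_0=w_Jr$. The elements of $D_J$ below $x_0$ in the Bruhat order are $1$
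and the $vr$ with $v\in W_J$. Since $J\subseteq\D(x_0)$, both $T_s$ and $T_t$
act on $c^J_{x_0}$ as $-q^{-1}$. Therefore
\[
c^J_{x_0}=\kappa b^J_1+\sum_{v\in W_J}(-q)^{m-l(v)}b^J_{vr}
\]
for some $\kappa\in q\A^+$, and there is an endomorphism $\chi$ of $M_J$ with
$\chi(b^J_1)=c^J_{x_0}$. It commutes with the bar involution. For $x\in D_J$,
\begin{equation}\label{sum}
\chi(b^J_x)=\kappa b^J_x+\sum_{v\in W_J}(-q)^{m-l(v)}T_{xv}T_rb^J_1 .
\end{equation}
Let $\LL_J=\sum_{x\in D_J}\A^+b^J_x$. We compute the terms of \eqref{sum} modulo
$q\LL_J$, writing $z=xvr$.

Suppose that $l(v)\ge2$. By \eqref{xi} we have $xv<z$, and then $l(z_J)\le1$. If
$z_J=a\in J$ then $z$ has a reduced expression ending in $rar$. So $a\in R(xv)$
and $r\in R(xva)$, which forces $l(v)=2$ by \eqref{xi}. Thus
\begin{equation}\label{long}
xvr\in D_J\ \text{ and }\ l(xvr)=l(x)+l(v)+1\qquad\text{if }l(v)\ge3 .
\end{equation}
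Since $m\ge4$, the term for $v$ lies in $q\LL_J$ unless $v=w_J$, when it is
$b^J_{xx_0}$.

Suppose that $l(v)=1$. If $r\in R(z)$ then $l(z_J)\le1$. Otherwise $zr=xv$ has
right descents $r$ and $v$, so $z$ has a reduced expression ending in $rv$. Then
\eqref{xi}, applied to $zv$, gives $l(z_J)\le2$. Now $T_{xv}T_r$ is $T_z$ or
$T_z+(q-q^{-1})T_{xv}$. So $T_{xv}T_rb^J_1\in q^{-2}\LL_J$, and the term lies in
$q\LL_J$.

Suppose that $v=1$. If $x=1$ the term is $(-q)^mb^J_r$. If $x\ne1$ then
$r\in R(x)$, and the term is congruent to $(-q)^{m-l(z_J)}b^J_{z^J}$. This lies
in $q\LL_J$ unless $z_J=w_J$, that is, unless $x\in D_Jx_0$, and then it equals
$b^J_{xx_0^{-1}}$.

It follows that $\chi(\LL_J)\subseteq\LL_J$. Since $\chi(c^J_x)$ is bar
invariant and congruent to $\chi(b^J_x)$, we conclude that
\begin{equation}\label{chi}
k_{xx_0}:=\chi(c^J_x)=\begin{cases}
c^J_{xx_0}+c^J_{xx_0^{-1}}&\text{if }x\in D_Jx_0,\\
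c^J_{xx_0}&\text{otherwise.}\end{cases}
\end{equation}
These elements span the submodule $\chi(M_J)$. By \eqref{long} we have
$D_Jx_0=\{\,w\in D_J\mid x_0\le_Lw\,\}$, and so $\I=D_J\setminus D_Jx_0$ is an
ideal.

Let $x=yx_0$ with $y\in D_J$, and let $a\in S$. Either $ay\in D_J$, or $ay=ya'$
with $a'\in J$, in which case $ax=y(a'w_J)r$. In both cases $ax\in D_J$, by
\eqref{long}. Hence $axx_0\notin\I$ for all $a\in S$, and so
$xx_0\notin\partial\I$. Thus Proposition~\ref{integer} applies, and the ideal
is not strong because $k_{x_0^2}=c^J_{x_0^2}+c^J_1$.
\end{proof}

\section{The rigid Coxeter groups}\label{sec:class}

The following lemma can be read off from \cite[Theorem 9.5]{HN2}. We include a
short proof.

\begin{lem}\label{prime}
The group of type $I_2(p)$ is rigid if $p$ is prime.
\end{lem}

\begin{proof}
Let $S=\{s,t\}$ and let $(\I,J)$ be a $W\!$-graph ideal. We may assume that
$\I\ne D_J$, so that no vertex of $\Gamma(\I,J)$ has colour $S$. The left cells
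are $\{1\}$, $\{w_S\}$ and the sets $X_a=\{\,x\mid R(x)=\{a\}\,\}$ for $a\in S$,
and each $X_a\cup\{w_S\}$ is closed. So it suffices to show that $\I w_J$
contains $X_a$ if it meets $X_a$.

Suppose that $\I w_J\cap X_a$ has $k\ge1$ elements. They are the $k$ shortest
elements of $X_a$. Let $y<w$ be elements of $\I$ with $\D(w)=\{b\}$ and
$b\notin\D(y)$. By \cite[Corollary 3.4]{N2}, the edge between $y$ and $w$ has
weight $1$ if $y=bw$, and weight $0$ otherwise. Hence our $k$ vertices span a
submodule, and form a path with alternating colours and all weights $1$. At
$q=1$ the element $st$ acts on this submodule as a Coxeter element of type $A_k$
acts in the reflection representation, with order $k+1$. So $k+1$ divides $p$,
and $k=p-1=|X_a|$.
\end{proof}

We come to the second main result.

\begin{thr}\label{classification}
For a Coxeter system $(W,S)$ of finite rank the following are equivalent.
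\begin{itemize}
\item[(i)] The converse of Theorem~\ref{sub} holds: whenever $(\I,J)$ and
$(\I_0,J)$ are $W\!$-graph ideals with $\I\subseteq\I_0$, the set
$\I_0\setminus\I$ is closed in $(\I_0,J)$.
\item[(ii)] Every $W\!$-graph ideal of $W$ is strong.
\item[(iii)] Each irreducible component of $W$ has type $A_n$ for some $n$, or
type $I_2(p)$ for some prime $p$.
\end{itemize}
\end{thr}

\begin{proof}
Statement (ii) is the case $\I_0=D_J$ of (i). Conversely, if (ii) holds then
$\Gamma(\I_0,J)$ is a full subgraph of $\Gamma(D_J,J)$, and the closed set
$D_J\setminus\I$ meets it in a closed set. So (i) and (ii) are equivalent. By
Theorem~\ref{typeA}, Lemma~\ref{prime} and Proposition~\ref{reduction}, (iii)
implies (ii).

Now let $W$ be rigid. By Proposition~\ref{reduction} we may assume that $W$ is
irreducible, and all its standard parabolic subgroups are rigid. By
Lemma~\ref{dihedral}, $m(s,t)$ is prime for all distinct $s,t\in S$.

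Suppose that some $m(s,t)$ is at least $5$. If $|S|\ge3$ then $s$ and $t$ lie in
a connected subdiagram with three nodes. This is a triangle, or a path whose
other label is $3$, or a path whose other label is at least $5$. These cases are
excluded by Lemmas~\ref{triangle}, \ref{p3} and~\ref{pp} respectively. So $W$
has type $I_2(p)$.

Otherwise the Coxeter diagram is simply laced. It has no cycle, since a shortest
cycle would be a subdiagram of type $\widetilde A_{n-1}$ with $n\ge3$, contrary
to Lemma~\ref{affine}. It is therefore a tree, and by Lemma~\ref{D4} it has no
branch node. So $W$ has type $A$.
\end{proof}

\begin{rem}
For the groups in Theorem~\ref{classification}(iii), the $W\!$-graph ideals are
completely described by the Kazhdan--Lusztig left preorder, as in
Corollary~\ref{corA}. For all other groups we have shown that further
$W\!$-graph ideals exist, but we have not classified them.
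\end{rem}

\end{document}
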